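\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\parskip\medskipamount
\newtheorem{thm}{Theorem}[section]
\newtheorem{Theorem}{Main Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\BC}{\mathsf{BC}_l(K,K_0,\sigma,L_0,q_0)}

\title{Epimorphisms of pseudo-quadratic polar spaces\\ in arbitrary rank and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the surjections from the points of a classical polar space of rank at least two to the $d$-dimensional singular subspaces of a second polar space which send lines into singular subspaces of dimension $2d$. The two ranks may be different or infinite, and the only images excluded are the hyperbolic spaces of rank $2d$. These maps are the reductions of lattices over Dubrovin valuation rings. For $d=1$ and equal finite ranks we recover the classification of type-preserving epimorphisms by Schwer and Struyve, from a weaker hypothesis and with one condition fewer.
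\end{abstract}

{\footnotesize AMS Classification: 51A50, 51E24, 20E42, 16W60}

\section{Introduction}

This paper classifies the epimorphisms of polar spaces of pseudo-quadratic form type without assuming that types are preserved. Epimorphisms of Moufang projective planes and spaces come from total subrings, by work of Skornjakov~\cite{Sko}, Andr\'e~\cite{And} and Faulkner and Ferrar~\cite{FF}. Struyve~\cite{Str} treated the spherical Moufang buildings defined over a field. Schwer and Struyve~\cite{SS} settled the remaining case: a type-preserving epimorphism from $\BC$ onto a thick building is determined by a total subring $R$ of $K$ and a coset $sR^*$, subject to three conditions. In these classifications the source and the image have the same diagram. For generalized polygons, images of smaller gonality are studied in~\cite{GVM} and thin images in~\cite{TT}.

Requiring the same diagram rules out many reductions modulo a prime, for two reasons. The anisotropic kernel may become isotropic, so that the rank grows. Also, the skew field may reduce to a ring of $d\times d$ matrices, so that a point reduces to a subspace of dimension $d$. We allow both phenomena, as well as infinite rank, and prove that every epimorphism in this wider sense is still a reduction. Total subrings are replaced by the valuation rings of Dubrovin~\cite{Dub}. The results are stated in Section~\ref{section:main}.

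The method of~\cite{SS,Str} compares the root groups of two buildings of the same type, and is not available here. We work instead with the graph of the epimorphism, inside a module over a product of two rings. Neither of those classifications is used in the proofs.

One family of images is left out, the hyperbolic polar spaces of rank exactly $2d$. They are not thick, and they can only occur for a source of rank two. For $d=1$ the exclusion is necessary. For $d\geq2$ we do not treat these images.

\section{Polar spaces of pseudo-quadratic form type}\label{section:psf}

Let $K$ be a skew field with an involution $\sigma$, let $\eps=\pm1$, and let $K_0$ be an additive group with
$$\{t-\eps t^\sigma \mid t\in K\}\subset K_0\subset\{t\in K\mid t+\eps t^\sigma=0\},\qquad a^\sigma K_0a\subset K_0\quad(a\in K).$$
Let $X$ be a right vector space over $K$, of any dimension, with a sesquilinear form $f$ such that $f(y,x)=\eps f(x,y)^\sigma$. A \emph{pseudo-quadratic form} is a map $q:X\to K/K_0$ with
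$$q(xa)=a^\sigma q(x)a,\qquad q(x+y)=q(x)+q(y)+f(x,y),\qquad f(x,x)=t+\eps t^\sigma\ \text{ for } t\in q(x).$$
We view $q(x)$ as a subset of $K$. A vector $x$ is \emph{singular} if $0\in q(x)$. A subspace is singular if all its vectors are and $f$ vanishes on it. We assume that no non-zero singular vector is orthogonal to $X$. The singular subspaces then form a polar space, and such polar spaces are called \emph{classical}. Orthogonal and symplectic spaces are included.

The space $\BC$ of~\cite{SS} is the case where $\eps=-1$, $1\in K_0$, $X=L_0\oplus K^{2l}$ and
$$q(v\,\vert\, a_1,\dots,a_{2l})=q_0(v)+a_1^\sigma a_2+\dots+a_{2l-1}^\sigma a_{2l},$$
with $q_0$ anisotropic. Here we write $f_0$ for the restriction of $f$ to $L_0$, and $T=\{(w,t)\in L_0\times K\mid t\in q_0(w)\}$.

All polar spaces in this paper, classical or not, are non-degenerate and have at least three points on each line. Their rank may be infinite. Dimensions are vector space dimensions, and a \emph{$d$-space} is a singular subspace of dimension $d$. A polar space of finite rank $n$ is \emph{hyperbolic} if each $(n-1)$-space lies in exactly two $n$-spaces. Otherwise its flag complex is a thick building.

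\section{Statement of the main results}\label{section:main}

Let $d\geq1$. An \emph{epimorphism of degree $d$} from a polar space $\Pi$ to a polar space $\Pi'$ is a surjection $\phi$ from the points of $\Pi$ to the $d$-spaces of $\Pi'$ such that the images of the points of any line lie in a common $2d$-space. A type-preserving epimorphism of the associated buildings gives an epimorphism of degree one.

A subring $R$ of $K$ is a \emph{Dubrovin valuation ring} if it has an ideal $m$ such that $K_R=R/m$ is simple Artinian and, for each $k\in K\setminus R$, there are $r,r'\in R$ with $kr,\,r'k\in R\setminus m$. We say that $R$ has \emph{degree $d$} if $K_R$ is a ring of $d\times d$ matrices over a skew field. The rings of degree one are exactly the total subrings.

Let $\Pi$ be the polar space defined by $(X,f,q)$. Consider a Dubrovin valuation ring $R$ of $K$, a coset $sR^*$ in $K^*$ and a right $R$-submodule $M$ of $X$. Call $x\in M$ \emph{primitive} if $f(M,x)=sR$. The triple $(R,sR^*,M)$ is \emph{admissible} if the following hold.
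\begin{itemize}
\item[(C1)] $s^{-1}R^\sigma s=R$.
\item[(M1)] $f(M,M)\subset sR$, and $q(x)$ meets $sR$ for each $x\in M$.
\item[(M2)] Each point of $\Pi$ is spanned by a primitive vector.
\end{itemize}
For such a triple put $M^0=\{x\in M\mid f(M,x)\subset sm\}$. Then $\overline M=M/M^0$ is a $K_R$-module, on which $s^{-1}f$ induces a form $\overline f$. An element of $\overline M$ is singular if it has a representative $x$ such that $q(x)$ meets $sm$. A submodule is singular if all its elements are and $\overline f$ vanishes on it. We will see that the singular submodules form a classical polar space $\Pi_M$, with length as dimension. The \emph{reduction} is the map
$$\rho_M:xK\mapsto\overline xK_R\qquad(x\text{ singular and primitive}).$$

\begin{Theorem}\label{main1}
Let $\Pi$ be a classical polar space of rank at least two, and let $\Pi'$ be any polar space which is not hyperbolic of rank $2d$. Every epimorphism of degree $d$ from $\Pi$ to $\Pi'$ is the reduction of an admissible triple $(R,sR^*,M)$ with $R$ of degree $d$, followed by an isomorphism $\Pi_M\to\Pi'$. The triple is unique up to the substitutions
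$$(R,\,sR^*,\,M)\mapsto(c^{-1}Rc,\ c^\sigma sR^*c,\ Mc)\qquad(c\in K^*).$$
Conversely, the reduction of any admissible triple with $R$ of degree $d$ is an epimorphism of degree $d$.
\end{Theorem}

If $\Pi$ has finite rank $l$, then the image has rank at least $dl$. In the extreme case the hypothesis on lines is superfluous and $M$ can be eliminated. The following two conditions are those of~\cite{SS}, now read for Dubrovin valuation rings.
\begin{itemize}
\item[(C2)] If $(u,t),(w,r)\in T$ and $t,r\in sR$, then $f_0(u,w)\in sR$.
\item[(C3)] If $(u,t),(w,r)\in T$, $t\in sR$ and $r\in sm$, then $f_0(u,w)\in sm$.
\end{itemize}

\begin{Theorem}\label{main2}
Let $\Pi=\BC$ with $l\geq2$, and let $\Pi'$ be a polar space of rank at most $dl$ which is not hyperbolic of rank $2d$. Let $\phi$ be a surjection from the points of $\Pi$ to the $d$-spaces of $\Pi'$ which sends collinear points to orthogonal subspaces. Then $\Pi'$ has rank $dl$ and $\phi$ is an epimorphism of degree $d$. Up to isomorphisms, $\phi$ is determined by a Dubrovin valuation ring $R$ of degree $d$ and a coset $sR^*$ satisfying {\rm(C1)} and {\rm(C2)}.

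Conversely, each such pair defines an epimorphism of degree $d$ onto a polar space of rank $dl$. In the presence of {\rm(C1)}, Conditions {\rm(C2)} and {\rm(C3)} are equivalent.
\end{Theorem}

The classification in~\cite{SS} is contained in the case $d=1$ of Main Result~\ref{main2}. Section~\ref{section:ex} gives examples of the new epimorphisms, and shows that the bound on the rank in Main Result~\ref{main2} is sharp for $d=1$.

\section{Auxiliary results}

\subsection{Some properties of polar spaces}

Two $k$-spaces are \emph{opposite} if no point of one is orthogonal to the whole of the other. We use the following standard facts about a polar space $\Pi'$; see~\cite{Tits,Joh}.
\begin{itemize}
\item[(P1)] Each $k$-space $S$ has an opposite $S'$. The map $U\mapsto U^\perp\cap S'$ is a bijection from the subspaces of $S$ to those of $S'$, and it turns dimension into codimension.
\item[(P2)] If $k$ is less than the rank, then $S^\perp\cap S'^\perp$ is a polar space whose rank is smaller by $k$. It is hyperbolic if and only if $\Pi'$ is.
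\item[(P3)] Any two $d$-spaces have a common opposite, unless $\Pi'$ is hyperbolic of rank $d$.
\item[(P4)] Any two $d$-subspaces of a $2d$-space have a common complement in it.
\item[(P5)] Let $E,U,U_1,V$ be $d$-spaces with $U,V\subset E^\perp$ and $E\oplus U=E\oplus U_1$. If $V$ is opposite $U$, then it is opposite $U_1$.
\item[(P6)] If the rank is at least four, then $\Pi'$ is classical, and $f$ can be taken non-degenerate.
\end{itemize}
Property (P3) follows from the fact that two chambers of a thick spherical building have a common opposite~\cite[3.30]{Tits}. In the hyperbolic case one applies this to the oriflamme complex, and in infinite rank to a subspace of large finite rank. For (P6) see~\cite{Tits,Joh,CJP}; the radical of $f$ is removed by enlarging $K_0$, as in~\cite{Pas}.

\subsection{Dubrovin valuation rings}

Let $R$ be a Dubrovin valuation ring of $K$. Then $m$ is the Jacobson radical of $R$, and $R$ is a B\'ezout order in $K$; see~\cite{Dub} or~\cite[\S5]{MMU}. Thus every finitely generated left or right $R$-submodule of $K$ is cyclic.

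\begin{lemma}\label{lemma:dub}
\begin{itemize}
\item[\rm(i)] Each $k\in K$ can be written as $\alpha\beta^{-1}$ with $R\alpha+R\beta=R$, and then $k\in R$ if and only if $\beta\in R^*$.
\item[\rm(ii)] If $k\notin R$, then $kc\in R\setminus m$ for some $c\in m$.
\item[\rm(iii)] Condition {\rm(C1)} implies that $s^{-1}s^\sigma\in R^*$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i) write $Rk+R=R\beta^{-1}$. If $k\in R$, then $R\alpha\subset R\beta$, so $\beta$ is a unit. The converse is clear. If $\beta$ is not a unit, choose $r\in R\setminus m$ with $\beta r\in m$. Then $\alpha r\notin m$, and $c=\beta r$ proves (ii).

For (iii) put $n=s^{-1}s^\sigma$ and $a^\tau=s^{-1}a^\sigma s$. Then $n^\tau=n^{-1}$, so $n\in R$ if and only if $n^{-1}\in R$. Moreover $a^{\tau^2}=nan^{-1}$, so $nR=Rn$. If $n\notin R$, then $nR\cap R$ is an ideal of $R$ not contained in $m$. It therefore equals $R$, which gives $n^{-1}\in R$, a contradiction.
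\end{proof}

\subsection{Images of subspaces}

In this section $\Pi$ is classical of rank at least two. For a singular subspace $U$ of $\Pi$ we write $\phi(U)$ for the span of the images of its points. The first part of the next lemma adapts an argument from~\cite{SS}.

\begin{lemma}\label{lemma:dim}
Let $\phi$ be a surjection from the points of $\Pi$ to the $d$-spaces of $\Pi'$ sending collinear points to orthogonal subspaces. Then $\dim\phi(U)\geq dk$ for every $k$-space $U$. If $\Pi$ has finite rank $l$ and $\Pi'$ has rank at most $dl$, then equality always holds.
\end{lemma}
\begin{proof}
We use induction on $k$, and may assume that $k\geq 2$ and that $\dim\phi(U)$ is finite. By (P1) there is a point $y$ such that $\phi(y)^\perp\cap\phi(U)$ has codimension $d$ in $\phi(U)$. This subspace contains $\phi(y^\perp\cap U)$, and $\dim(y^\perp\cap U)\geq k-1$. The inequality follows.

For the second claim let $G_0$ be an $l$-space containing $U$. Then $\phi(G_0)$ has dimension $dl$. Choose an opposite $Q_1\oplus\dots\oplus Q_l$ of it, where $Q_i=\phi(y_i)$. Put
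$$G_i=y_i+(G_{i-1}\cap y_i^\perp),\qquad S_i=Q_1+\dots+Q_i+\bigl(\phi(G_0)\cap(Q_1+\dots+Q_i)^\perp\bigr).$$
Suppose that $\phi(G_{i-1})=S_{i-1}$. Then $\phi(G_{i-1}\cap y_i^\perp)$ lies in the $d(l-1)$-space $S_{i-1}\cap Q_i^\perp$, so it equals this space. Hence $\phi(G_i)=S_i$. It follows that $\phi(G_l)$ is opposite $\phi(G_0)$. Now $\phi(U)\subset\phi(G_0)$ is orthogonal to $\phi(U^\perp\cap G_l)$, which has dimension at least $d(l-k)$. So $\dim\phi(U)\leq dk$.
\end{proof}

\begin{lemma}\label{lemma:lift}
Let $\phi$ be an epimorphism of degree $d$ from $\Pi$ to $\Pi'$.
\begin{itemize}
\item[\rm(i)] If $L$ is a line, then each $d$-subspace of the $2d$-space $\phi(L)$ is the image of a point of $L$.
\item[\rm(ii)] Suppose that $\Pi'$ is not hyperbolic of rank $2d$. If $p$ is a point, then each $2d$-space containing $\phi(p)$ is the image of a line through $p$.
\end{itemize}
\end{lemma}
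\begin{proof}
By (P1), a $d$-subspace of $\phi(L)$ has the form $\phi(y)^\perp\cap\phi(L)$. A point of $L$ orthogonal to $y$ is mapped to it, which proves (i). Joining this point to $y$, we also see:

$(*)$ If $\phi(y)^\perp\cap\phi(L)$ has dimension $d$, then some line through $y$ has image $\phi(y)+(\phi(y)^\perp\cap\phi(L))$.

Let $P=\phi(p)$, let $P'$ be opposite $P$, and put $\Omega=P^\perp\cap P'^\perp$. The $2d$-spaces on $P$ are the spaces $P+U$ with $U$ a $d$-space of $\Omega$. Call $U$ good if $P+U$ is the image of some line. Good spaces exist. If $U$ is good, then $(*)$ gives a line with image $P'+U$, and then a line through $p$ with image $P+U$. If $V\subset\Omega$ is opposite a good $U$, then $V^\perp\cap(P+U)=P$, so $V$ is good by $(*)$. By (P2) and (P3) all $d$-spaces of $\Omega$ are good.
\end{proof}

\section{Proof of the main results}

Main Result~\ref{main1} is the combination of two theorems. In both, $\Pi$ is the polar space defined by $(X,f,q)$ and has rank at least two.

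\begin{thm}\label{thm:nec}
Let $\phi$ be an epimorphism of degree $d$ from $\Pi$ to a polar space $\Pi'$ which is not hyperbolic of rank $2d$. Then $\phi$ is the reduction of an admissible triple with $R$ of degree $d$, followed by an isomorphism.
\end{thm}

\begin{thm}\label{thm:suf}
Let $(R,sR^*,M)$ be admissible, with $R$ of degree $d$. Then $\Pi_M$ is a classical polar space and $\rho_M$ is an epimorphism of degree $d$. Two reductions differ by an isomorphism of their images if and only if their triples differ by a substitution as in Main Result~\ref{main1}.
\end{thm}

They are proved in Sections~\ref{section:nec} and~\ref{section:suf}. The last step of the first proof uses the second theorem, whose proof is independent. Main Result~\ref{main2} is deduced in Section~\ref{section:min}.

\subsection{Proof of Theorem~\ref{thm:nec}}\label{section:nec}

\subsubsection{The graph of $\phi$}

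For a non-zero singular vector $x\in X$ put $[x]=\phi(xK)$. We introduce a second module $X_2$, over a ring $A$ and with a form $f_2$, as follows.
\begin{itemize}
\item If $d=1$, then $(A,X_2,f_2)$ is another copy of $(K,X,f)$, with the same meaning of $[x]$.
\item If $d\geq2$, then $\Pi'$ has rank at least four. By (P6) it is defined on a vector space $X'$ over a skew field $D$, with a non-degenerate form $f'$. Let $A=M_d(D)$, with the conjugate transpose as involution. Let $X_2=(X')^d$, and let $f_2(x,y)$ be the matrix of values of $f'$ on the entries of $x$ and $y$. If the entries of $x$ form a basis of a $d$-space, denote this space by $[x]$.
\end{itemize}
Put $B=K\times A$, $Y=X\times X_2$ and $F=(f,f_2)$. We read $\sigma$ and $\eps$ componentwise. So $\eps$ is central in $B$, $\eps^2=1$ and $F(y,x)=\eps F(x,y)^\sigma$. Let
$$\cP=\{x=(x_1,x_2)\in Y\mid [x_1]\text{ and }[x_2]\text{ are defined and equal}\},$$
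and write $[x]$ for the common value. The set $\cP$ is stable under $B^*$.

Elements $x,z\in\cP$ are \emph{orthogonal} if $F(z,x)=0$. They are \emph{opposite} if $[x]$ and $[z]$ are, and then $F(z,x)\in B^*$. We call $(x,y)$ a \emph{pair} if $x,y\in\cP$ are orthogonal and $[x]\cap[y]=0$. For a pair put
$$\Gamma(x,y)=\{b\in B\mid (x,y+xb)\text{ is a pair}\}.$$
For $\alpha,\beta\in B^*$ and $b\in\Gamma(x,y)$ one has
\begin{equation}\label{eq:scale}
\Gamma(x\alpha,y\beta)=\alpha^{-1}\Gamma(x,y)\beta,\qquad\Gamma(x,y+xb)=\Gamma(x,y)-b.
\end{equation}
By Lemma~\ref{lemma:lift}(i), the spaces $[y+xb]$ with $b\in\Gamma(x,y)$ are all the complements of $[x]$ in $[x]+[y]$.

Let $(x,y)$ be a pair and let $z$ be opposite $x$. Put $b=-F(z,x)^{-1}F(z,y)$. Each component of $y+xb$ is orthogonal to the corresponding component of $z$. So both represent $[z]^\perp\cap([x]+[y])$, which is a complement of $[x]$. Hence
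\begin{equation}\label{eq:proj}
-F(z,x)^{-1}F(z,y)\in\Gamma(x,y).
\end{equation}
We call $y+xb$ the \emph{projection} of $z$ on $(x,y)$.

By Lemma~\ref{lemma:lift}(ii), each $d$-space orthogonal to and disjoint from $[x]$ equals $[y]$ for some pair $(x,y)$. If $x'$ is opposite $x$ and $[y]\subset[x']^\perp$, then projection of $x'$ makes $y$ orthogonal to $x'$ without changing $[y]$. We use these liftings without further mention. With (P1) they show that each pair $(e,u)$ extends to a \emph{frame} $(e,e',u,v)$ in $\cP$. This means that $e'$ is opposite $e$, that $v$ is opposite $u$, that $F(e',e)=F(v,u)=1$, and that $e,e'$ are orthogonal to $u,v$.

\begin{lemma}\label{lemma:persp}
Let $e,e'$ be opposite with $F(e',e)=1$, and let $v,w\in\cP$ be orthogonal to both. Then
$$-\Gamma(v,e')^\sigma F(v,w)\subset\Gamma(e,w),$$
with equality if $v$ and $w$ are opposite.
\end{lemma}
\begin{proof}
For $c\in\Gamma(v,e')$ the element $e'+vc$ is opposite $e$ by (P5). Now \eqref{eq:proj} gives $-c^\sigma F(v,w)\in\Gamma(e,w)$. If $v,w$ are opposite and $b\in\Gamma(e,w)$, then $w+eb$ is opposite $v$. Its projection on $(v,e')$ gives $c=-F(v,w)^{-\sigma}b^\sigma\in\Gamma(v,e')$, and $b=-c^\sigma F(v,w)$.
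\end{proof}

\begin{lemma}\label{lemma:add}
For each pair $(e,w)$ the set $\Gamma(e,w)$ is an additive group. Up to a right factor from $B^*$, it depends only on $e$.
\end{lemma}
\begin{proof}
Choose $e'$ opposite $e$ and orthogonal to $w$, with $F(e',e)=1$. By (P2) and (P3) there is a frame $(e,e',u,v)$ with $u$ and $v$ opposite $w$. Let $a,a'\in\Gamma(e,w)$. By Lemma~\ref{lemma:persp} we can write $a=-c^\sigma F(v,w)$ and $a'=-b^\sigma F(u,w)$ with $c\in\Gamma(v,e')$ and $b\in\Gamma(u,e')$. By the same lemma the elements
$$x=u-ec^\sigma,\qquad y=e'+vc,\qquad z=v-e\eps b^\sigma$$
lie in $\cP$. As $y$ is opposite $e$ and $x$ is orthogonal to $e$ and $y$, we have a pair $(x,y)$. By (P5), $z$ is opposite $x$. Since $F(z,x)=1$ and $F(z,y)=-b$, the projection of $z$ on $(x,y)$ is $y+xb$. This element is opposite $e$, and
$$F(y+xb,e)=1,\qquad F(y+xb,w)=-(a+a').$$
So $a+a'\in\Gamma(e,w)$. Applied to $\Gamma(e,w+ea)=\Gamma(e,w)-a$, closure under addition gives $-2a\in\Gamma(e,w)-a$. Hence $-a\in\Gamma(e,w)$.

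Let $(e,w')$ be a second pair. By \eqref{eq:scale} we may replace $w'$ by the projection of $e'$. Choose $v$ orthogonal to $e,e'$ and opposite both $w$ and $w'$. Lemma~\ref{lemma:persp} gives $\Gamma(e,w)F(v,w)^{-1}=\Gamma(e,w')F(v,w')^{-1}$.
\end{proof}

The next lemma plays the role of the descent of root elations in~\cite{Str}.

\begin{lemma}\label{lemma:elem}
Let $(e,u)$ be a pair and $b\in\Gamma(e,u)$. Then $\Gamma(e,u+eb)=\Gamma(e,u)$ and $\Gamma(u+eb,e)=\Gamma(u,e)$.
\end{lemma}
\begin{proof}
The first equality follows from \eqref{eq:scale} and Lemma~\ref{lemma:add}. Take a frame $(e,e',u,v)$. Choose $w$ orthogonal to $e,e'$ and opposite $u,v$, with $F(v,w)=1$. Choose $w'$ orthogonal to $u,v$ and opposite $e,e'$, with $F(e',w')=1$. Put $t=F(u,w)$ and $t'=F(e,w')$. Lemma~\ref{lemma:persp} gives
$$\Gamma(e,u)=\Gamma(v,e')^\sigma=\Gamma(e,w)=\Gamma(u,e')^\sigma t=\Gamma(e,v)\eps t.$$
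With the roles of $(e,e')$ and $(u,v)$ exchanged it gives $\Gamma(u,e)=\Gamma(u,w')=\Gamma(e,v)^\sigma t'$. Therefore
\begin{equation}\label{eq:swap}
\Gamma(u,e)=\eps t^{-\sigma}\,\Gamma(e,u)^\sigma\,t'.
\end{equation}
Now keep $e$ and $v$, and replace $u,e',w',w$ by
$$u+eb,\qquad e'-vb^\sigma,\qquad w'-v\eps b^\sigma t',\qquad w+eb.$$
The second and third elements are the projections of the first on $(v,e')$ and $(v,w')$. The fourth is the projection of the second on $(e,w)$. So all of them lie in $\cP$. The required oppositions persist by (P5). A direct calculation shows that the values of $F$ specified above are unchanged, including $t$ and $t'$. The right-hand side of \eqref{eq:swap} is thus the same for the new configuration.
\end{proof}

Call $a\in\Gamma(x,y)$ \emph{regular} if $[y+xa]\cap[y]=0$. Then $a\in B^*$ and $a^{-1}\in\Gamma(y,x)$. By Lemma~\ref{lemma:elem}, the steps
$$(x,y)\to(x,\,y+xa)\to(-ya^{-1},\,y+xa)\to(-ya^{-1},\,xa)$$
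preserve both groups attached to the pair. So $\Gamma(x,y)=a\Gamma(y,x)a$. In particular, if $1$ is a regular element of $\Gamma(x,y)$, then
\begin{equation}\label{eq:reg}
\Gamma(y,x)=\Gamma(x,y)\quad\text{and}\quad a\Gamma(x,y)a=\Gamma(x,y)\ \text{ for all regular }a.
\end{equation}

\subsubsection{The ring $R$}

By (P4) and \eqref{eq:scale} we can fix a pair $(e,u)$ such that $1$ is a regular element of $\Gamma:=\Gamma(e,u)$. If $d=1$ we take $e_1=e_2$ and $u_1=u_2$. Let $R$ be the projection of $\Gamma$ to $K$, and let $m=\{k\in K\mid(k,0)\in\Gamma\}$. Note that $1\notin m$. In each of the two cases we first prove that
\begin{equation}\label{eq:jordan}
aba\in\Gamma\qquad(a,b\in\Gamma).
\end{equation}
Since $\Gamma$ is a group containing $1$, it then also contains $a^2$, $ab+ba$ and $abc+cba$ for all $a,b,c\in\Gamma$.

\begin{prop}\label{prop:one}
If $d=1$, then $R$ is a total subring with maximal ideal $m$, and $\Gamma$ is the ring $\{(k,k')\in R^2\mid k-k'\in m\}$.
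\end{prop}
\begin{proof}
The group $\Gamma$ consists of the $(k,k')$ with $[u_1+e_1k]=[u_1+e_1k']\neq[e]$. So it has the stated form as a set, and its regular elements are those outside $m\times m$. From $\Gamma(u,e)=\Gamma$ we see that a non-zero $k$ lies outside $R$ if and only if $k^{-1}\in m$.

Let $0\neq\alpha\in m$ and $\beta\in R\setminus m$. Then $\alpha^{-1}\notin R$ and $(\beta^{-1}-\alpha)^{-1}\in R$. Hua's identity gives
$$\alpha-\alpha\beta\alpha=\bigl(\alpha^{-1}+(\beta^{-1}-\alpha)^{-1}\bigr)^{-1}\in m.$$
As $R\setminus m$ generates $R$ additively, $\alpha R\alpha\subset m$. Together with \eqref{eq:reg} this proves \eqref{eq:jordan}.

Suppose that $\alpha,\beta\in R$ and $\alpha\beta\notin R$. Then $\Gamma$ contains $a=(\alpha,\alpha)$, $b=(\beta,\beta)$ and $y=((\alpha\beta)^{-1},0)$. Hence it contains
$$(yab+bay)-y(ab^2a)y=(1,0),$$
which contradicts $1\notin m$. So $R$ is a ring. It is total and $m$ is its set of non-units, which is an ideal.
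\end{proof}

Now let $d\geq2$, and write $\bar a\in A$ for the second component of $a\in B$. A complement of $[e]$ in $[e]+[u]$ equals $[u_2+e_2\bar a]$ for a unique $\bar a$. So $\Gamma$ is the graph of an additive surjection $\theta:R\to A$ with kernel $m$. An element $a\in\Gamma$ is regular if and only if $\bar a$ is invertible. We write $E_{ij}$ for the matrix units of $A$.

\begin{lemma}
Property \eqref{eq:jordan} holds for $d\geq2$.
\end{lemma}
\begin{proof}
Let $a,b\in\Gamma$. By Lemma~\ref{lemma:elem}, $\cP$ contains $u+(e-ua)b=u(1-ab)+eb$. If $1-\bar a\bar b$ is invertible, this element represents a complement of $[e]$. Then $1-ab\in B^*$ and $c=b(1-ab)^{-1}\in\Gamma$. Since $1+ca=(1-ba)^{-1}$, we can repeat this with $(-c,a)$ in place of $(a,b)$, and obtain $a(1-ba)\in\Gamma$. Thus $aba\in\Gamma$ if $1-\bar a\bar b$ is invertible. By \eqref{eq:reg} the same holds if $\bar a$ is invertible.

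By additivity in $b$ we may assume that $\bar b=gE_{11}h$ with $g,h\in A^*$. Put $\tilde a=h\bar ag$. Then $1-\bar a\bar b$ is invertible unless $\tilde a_{11}=1$. Let $H=\{k\in\Gamma\mid\tilde k_{11}=0\}$, and fix $a_0\in\Gamma$ with $\tilde a_0=1$. It remains to treat $a=a_0+k$ with $k\in H$. As $a_0ba_0$ and $kbk$ lie in $\Gamma$, we have
$$aba\equiv a_0bk+kba_0\pmod\Gamma.$$
The right-hand side is additive in $k$, and it lies in $\Gamma$ whenever $1+\tilde k$ is invertible. This is the case if $\tilde k$ is one of the matrices
$$0,\qquad\lambda E_{ij}\ \ (i\neq j),\qquad\lambda E_{ii}+E_{1i}+\lambda E_{i1}\ \ (i>1),$$
where $\lambda\in D$. The corresponding elements $k$ generate $H$.
\end{proof}

The middle part of the next proof follows Herstein's treatment of subrings which are Lie ideals~\cite[Chapter~1]{Her}.

\begin{prop}\label{prop:two}
If $d\geq2$, then $\Gamma$ is a subring of $B$, and $R$ is a Dubrovin valuation ring of degree $d$ with ideal $m$.
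\end{prop}
\begin{proof}
Let $O=\{t\in B\mid\Gamma t\subset\Gamma\}$. This is a ring contained in $\Gamma$. We first show that its image $\overline O$ in $A$ is not commutative.

Take a frame $(e,e',u,v)$. As in the proof of Lemma~\ref{lemma:elem}, $\Gamma(v,e')^\sigma=\Gamma$ and $\Gamma(u,e')^\sigma=\Gamma t_0^{-1}$ for a unit $t_0$. Let $w$ be orthogonal to $e,e'$ and opposite $v$, with $F(v,w)=1$. Lemma~\ref{lemma:persp} gives $\Gamma t_0^{-1}F(u,w)\subset\Gamma(e,w)=\Gamma$, so $t_0^{-1}F(u,w)\in O$. Choose opposite hyperplanes $U_0\subset[u]$ and $V_0\subset[v]$. The polar space orthogonal to $[e],[e'],U_0,V_0$ meets each of $[u]$ and $[v]$ in a point. By (P2) and (P3) it contains a point $p$ opposite both. For $[w]=U_0+p$ the matrix $f_2(u_2,w_2)$ has rank one.

So $\overline O$ contains a matrix of rank one. By \eqref{eq:reg} the regular elements normalize $O$, so $\overline O$ contains all conjugates of this matrix. These include either $E_{12}$ and $E_{21}$, or $\lambda E_{11}$ and $\lambda E_{11}+\lambda E_{12}$ for some $\lambda\neq0$. In both cases they do not commute.

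Let $a,b\in\Gamma$ and $t\in O$, and write $[a,t]=at-ta$. By \eqref{eq:jordan},
$$b[a,t]=\bigl(b(at)+(at)b\bigr)-(bta+atb)\in\Gamma,$$
so $[a,t]\in O$. Choose $t,t'\in O$ such that $c=[t',t]$ has $\bar c\neq0$. Then $ac=[at',t]-[a,t]t'\in O$ for all $a\in\Gamma$. Hence $\overline O$ contains $A\bar c$ and $[A,A\bar c]$, and therefore the ideal $A\bar cA=A$. The set $I=\{r\in O\mid\Gamma r\subset O\}$ is an ideal of $O$ containing $c$. As $A$ is simple, there is an $r\in I$ with $\bar r=1$. This $r$ is regular, so $r^{-2}\in\Gamma$ and $r^{-1}=r^{-2}r\in O$. It follows that $1\in I$, that is, $\Gamma=O$.

Thus $R$ is a ring and $R/m\cong M_d(D)$. Let $k\in K\setminus R$. By (P4) there is a $b\in\Gamma$ such that $[u+eb]$ is disjoint from $[u_1+e_1k]$. The point $(u_1+e_1k)K$ is then spanned by the first component of $e+(u+eb)c$, for some $c\in\Gamma(u+eb,e)=\Gamma$. So $k=c_1^{-1}+b_1$. As $k\notin R$, the element $c$ is not regular, and $\bar c$ is not invertible. Therefore $kc_1=1+b_1c_1$ and $c_1k=1+c_1b_1$ lie in $R\setminus m$.
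\end{proof}

\subsubsection{The coset $sR^*$ and the module $M$}

The degree is again arbitrary, and $\Gamma$ is a ring. Call a pair $(x,y)$ \emph{normed} if $\Gamma(x,y)=\Gamma$. Then $1$ is regular for $(x,y)$. This is automatic for $d\geq2$, and follows from $(1,0)\notin\Gamma$ for $d=1$. By \eqref{eq:reg} the pair $(y,x)$ is normed too. Let $\cG$ be the set of elements of $\cP$ joined to $e$ by a chain of normed pairs.

\begin{lemma}\label{lemma:conn}
Each element of $\cP$ has a $B^*$-multiple in $\cG$.
\end{lemma}
\begin{proof}
If $x\in\cG$ and $(x,y)$ is a pair, then some $(x,y\beta)$ is normed, by Lemma~\ref{lemma:add}. So it suffices to join any two elements of $\cP$ by a chain of pairs. By (P3) it is enough to do so for opposite elements $x,z$. The projection of $z$ on any pair $(x,y)$ forms a pair with both $x$ and $z$.
\end{proof}

\begin{lemma}\label{lemma:N}
If $x,w\in\cG$ and $z\in\cP$ is opposite $x$, then $F(z,w)\in F(z,x)\Gamma$.
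\end{lemma}
\begin{proof}
Let $N_x$ be the set of $w\in Y$ with $F(z,w)\in F(z,x)\Gamma$ for all $z$ opposite $x$. As $x\in N_x$, it suffices to show that $N_x\subset N_y$ for each normed pair $(x,y)$.

Let $w\in N_x$, and let $z$ be opposite $y$. We may assume that $F(z,y)=1$. By \eqref{eq:proj}, $a=F(z,x)$ lies in $\Gamma$. The pair $(y,x-ya)$ is normed, and extends to a frame $(y,z,x-ya,v)$. Then $v$ is opposite $x$ by (P5), and $F(v,x)=1$. Lemma~\ref{lemma:persp} gives $\Gamma(v,z)=\Gamma^\sigma$. Hence $z'=z-v(1+a)^\sigma$ lies in $\cP$ and is opposite $y$.

We have $F(z',y)=1$ and $F(z',x)=-1$, so the projection of $z'$ on $(y,x)$ is $x+y$. As $[x+y]\cap[x]=0$, the element $z'$ is opposite $x$. Therefore
$$F(z,w)=F(z',w)+(1+a)F(v,w)\in\Gamma.\qedhere$$
\end{proof}

\begin{prop}\label{prop:s}
There is an $\mathbf s=(s,s_2)\in B^*$ such that $\Gamma^\sigma\mathbf s=\mathbf s\Gamma$ and $F(\cG,\cG)\subset\mathbf s\Gamma$, and such that $F(z,x)\in\mathbf s\Gamma^*$ for opposite $z,x\in\cG$.
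\end{prop}
\begin{proof}
For $z\in\cG$ put $I(z)=F(z,x)\Gamma$, where $x\in\cG$ is opposite $z$. By Lemma~\ref{lemma:N} this set does not depend on $x$, and it contains $F(z,\cG)$.

Let $(z,z')$ be a normed pair in $\cG$. Extend it to a frame $(z,x,z',x')$, and then rescale $x$ and $x'$ so that they lie in $\cG$. For $\gamma\in\Gamma$ the element $z+z'\gamma$ is opposite $x$. Lemma~\ref{lemma:N} gives
$$\gamma^\sigma F(z',x')=F(z+z'\gamma,x')\in F(z,x)\Gamma.$$
So $\Gamma^\sigma I(z')\subset I(z)$, and by symmetry $\Gamma^\sigma I(z)\subset I(z')$. It follows that $I(z)$ is the same set for all $z\in\cG$, and that this set is a left $\Gamma^\sigma$-module.

Put $\mathbf s=F(z,x)$ for some opposite $z,x\in\cG$. The common set is $\mathbf s\Gamma=F(x,z)\Gamma=\eps\mathbf s^\sigma\Gamma$. Hence $\Gamma^\sigma\mathbf s\subset\mathbf s\Gamma$ and $\Gamma^\sigma\mathbf s^\sigma\subset\mathbf s^\sigma\Gamma$. Applying $\sigma$ to the last inclusion gives $\mathbf s\Gamma\subset\Gamma^\sigma\mathbf s$.
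\end{proof}

Let $\widetilde M$ be the $\Gamma$-submodule of $Y$ generated by $\cG$, and let $M$ be its projection to $X$. The first components in Proposition~\ref{prop:s} give (C1) and $f(M,M)\subset sR$. As $M$ is generated by singular vectors, (M1) follows. The proposition also shows that $x_1$ is primitive for each $x\in\cG$, so Lemma~\ref{lemma:conn} gives (M2). Thus $(R,sR^*,M)$ is admissible, and $\rho=\rho_M$ is an epimorphism of degree $d$ by Theorem~\ref{thm:suf}. It remains to compare $\rho$ with $\phi$.

Let $d=1$ and $z,x\in\cG$. If $[z]$ and $[x]$ are opposite, then so are $\rho(z_1K)$ and $\rho(x_1K)$. Suppose that $[z]$ and $[x]$ are orthogonal. By Lemma~\ref{lemma:lift} there is a singular vector $x_2'$ orthogonal to $z_2$ with $[x_2']=[x]$. Let $y\in\cG$ be a multiple of $(x_1,x_2')$. Then $F(z,y)\in\mathbf s\Gamma$ has second component zero, so $f(z_1,y_1)\in sm$. Hence $\rho(z_1K)$ and $\rho(x_1K)$ are orthogonal. In a polar space a point is determined by the points orthogonal to it, and the lines are determined by orthogonality. So $\rho(p)\mapsto\phi(p)$ is a well-defined isomorphism $\Pi_M\to\Pi'$.

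Let $d\geq2$. For $z,y\in\widetilde M$ we have
$$s_2^{-1}f_2(z_2,y_2)=\theta\bigl(s^{-1}f(z_1,y_1)\bigr).$$
The projection $\widetilde M\to X_2$ is onto, because the $d$-spaces span $X'$. As $f_2$ is non-degenerate, $y_2=0$ if and only if $y_1\in M^0$. So $y_1\mapsto y_2$ induces an isomorphism $\overline M\to X_2$ of modules over $K_R\cong A$. The submodules of $X_2$ are the sets $U^d$ with $U$ a subspace of $X'$. We obtain a lattice isomorphism from the submodules of $\overline M$ to the subspaces of $X'$. It preserves orthogonality and sends $\rho(p)$ to $\phi(p)$. Both maps are surjective, so it matches the $d$-spaces of $\Pi_M$ and $\Pi'$, and hence their points. This proves Theorem~\ref{thm:nec}.

\subsection{Proof of Theorem~\ref{thm:suf}}\label{section:suf}

The construction extends the one in~\cite{SS}. The use of a submodule instead of coordinates is modelled on the generalized semilinear maps of projective geometry, see~\cite{Fau}.

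\subsubsection{The polar space $\Pi_M$}

By (C1), the map $a\mapsto s^{-1}a^\sigma s$ induces an anti-automorphism $\tau$ of $K_R$. Let $\overline\eps$ be the class of $\eps s^{-1}s^\sigma$, which is a unit by Lemma~\ref{lemma:dub}(iii). The form $\overline f$ is $\tau$-sesquilinear and non-degenerate, and $\overline f(y,x)=\overline f(x,y)^\tau\overline\eps$. Put
$$\overline q(\overline x)=\{t+m\mid t\in R\text{ and }st\in q(x')\text{ for some }x'\in x+M^0\}.$$
This set is non-empty by (M1). Since $f(M,M^0)\subset sm$, the identities for $q$ show that $\overline q(0)$ is a group and that $\overline q(\overline x)$ is a coset of it. They also show that the axioms of Section~\ref{section:psf} hold over $K_R$, with $\tau$ in place of $\sigma$ and $t^\tau\overline\eps$ in place of $\eps t^\sigma$. The only difference is that $\tau^2$ is conjugation by $\overline\eps$.

We pass to a skew field by hermitian Morita equivalence, as in~\cite[I.9]{Knus}. Let $\eta$ be a primitive idempotent of $K_R$. It is conjugate to $\eta^\tau$, so after multiplying the forms by a unit we may assume that $\eta^\tau=\eta$. The forms then restrict to the vector space $\overline M\eta$ over the skew field $\eta K_R\eta$. A further rescaling puts them in the shape of Section~\ref{section:psf}, see~\cite[Chapter~8]{Tits}. The map $N\mapsto N\eta$ is a bijection from submodules to subspaces. It turns length into dimension, and it preserves orthogonality and singularity in both directions. So $\Pi_M$ is a classical polar space. Its $d$-spaces are the singular submodules which are free of rank one.

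\subsubsection{Constructing the epimorphism}

For $x\in M$ the set $s^{-1}f(M,x)$ is a left ideal of $R$. So two primitive vectors on the same point differ by a factor from $R^*$, and $\rho=\rho_M$ is well defined. A left ideal of $K_R$ is the whole ring if and only if its right annihilator is zero. As $\overline f$ is non-degenerate, it follows that
\begin{equation}\label{eq:prim}
x\text{ is primitive}\iff\overline x\text{ has zero annihilator in }K_R.
\end{equation}
In particular $\rho$ takes its values in the $d$-spaces.

\begin{lemma}\label{lemma:split}
Let $e$ be singular and primitive. There is a singular $e'\in M$ with $f(e',e)=s$. If $W=\{e,e'\}^\perp$, then $M=eR\oplus e'R\oplus(M\cap W)$, and $M\cap W$ satisfies {\rm(M1)} and {\rm(M2)} in $W$.
\end{lemma}
\begin{proof}
Choose $y\in M$ with $f(y,e)=s$, and $t\in R$ with $st\in q(y)$. Then $e'=y-et$ is as required. Both $f(e',e)$ and $f(e,e')$ lie in $sR^*$, so the orthogonal projection on $eK+e'K$ maps $M$ into $eR+e'R$. The remaining claims follow.
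\end{proof}

\begin{prop}
The map $\rho$ is an epimorphism of degree $d$.
\end{prop}
\begin{proof}
As $\Pi$ has rank at least two, the space $W$ of Lemma~\ref{lemma:split} contains a singular primitive vector $u$. Then $\overline eK_R\oplus\overline uK_R$ is a $2d$-space, so $\Pi_M$ has rank at least $2d$.

Let $L$ be a line. By the B\'ezout property, each finitely generated $R$-submodule of $L$ is generated by two elements. So the image of $L\cap M$ in $\overline M$ is a singular submodule of length at most $2d$. It therefore lies in a $2d$-space.

By (P3), surjectivity follows once we show that each $d$-space opposite a value of $\rho$ is itself a value. Let $\overline xK_R$ be a $d$-space opposite $\rho(yK)$, with $y$ primitive. Then $f(x,y)\in sR^*$. We can choose the representative $x$ such that $st\in q(x)$ for some $t\in m$. The vector $x-yf(x,y)^{-1}st$ is singular and has class $\overline x$. It is primitive by \eqref{eq:prim}, and spans the required point.
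\end{proof}

\subsubsection{Uniqueness}

A substitution as in Main Result~\ref{main1} yields an admissible triple, and $x\mapsto xc$ identifies the two reductions. Conversely, suppose that the reductions of $(R,sR^*,M)$ and $(R',s'R'^*,M')$ differ by an isomorphism. After a substitution, some singular vector $x$ is primitive for both triples.

Let $y\in M$ be singular, primitive and orthogonal to $x$, with $\rho(xK)\cap\rho(yK)=0$. Write $k\in K$ as $\alpha\beta^{-1}$ according to Lemma~\ref{lemma:dub}(i). Then $y\beta+x\alpha$ is primitive by \eqref{eq:prim}. Its class spans a complement of $\overline xK_R$ exactly when $\beta\in R^*$. Hence
$$R=\{k\in K\mid\rho((y+xk)K)\cap\rho(xK)=0\}.$$
If $yc$ is primitive in $M'$, the same formula gives $R'=Rc$. From $1\in R'$ we get $c^{-1}\in R$, and from $c^2\in R'$ we get $c\in R$. So $R'=R$, and $y$ is primitive for both triples.

By Lemma~\ref{lemma:lift}(i) and (P4), any two points of $\Pi$ are joined by a chain in which consecutive points are collinear and have disjoint images. So $M$ and $M'$ have the same singular primitive vectors. These vectors generate $M$: in Lemma~\ref{lemma:split}, if $w\in M\cap W$ and $st\in q(w)$ with $t\in R$, then $e'+w-et$ is singular and primitive. The same holds for $M'$. Thus $M=M'$ and $sR=f(M,x)=s'R$. This proves Theorem~\ref{thm:suf}.

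\subsection{Proof of Main Result~\ref{main2}}\label{section:min}

Let $\Pi=\BC$. Let $R$ be a Dubrovin valuation ring of degree $d$, and let $s$ satisfy (C1). Put
$$L_0'=\{w\in L_0\mid q_0(w)\text{ meets }sR\},\qquad M_s=L_0'\oplus(R\oplus sR)^l.$$

\begin{lemma}\label{lemma:32}
Condition {\rm(C3)} implies {\rm(C2)}.
\end{lemma}
\begin{proof}
Let $(u,t),(w,r)\in T$ with $t,r\in sR$, and suppose that $k=s^{-1}f_0(u,w)\notin R$. By Lemma~\ref{lemma:dub}(ii) there is a $c\in m$ with $kc\notin m$. Then $(wc,c^\sigma rc)\in T$ and $c^\sigma rc\in sm$, while $f_0(u,wc)\notin sm$.
\end{proof}

\begin{lemma}\label{lemma:2}
If {\rm(C2)} holds, then $(R,sR^*,M_s)$ is admissible and $\Pi_{M_s}$ has rank $dl$.
\end{lemma}
\begin{proof}
By (C1), (C2) and Lemma~\ref{lemma:dub}(iii), $M_s$ is an $R$-module satisfying (M1). Let $x=(v\,\vert\,a_1,sa_2,\dots,a_{2l-1},sa_{2l})$ span a point. The $a_i$ are not all zero, so after rescaling $\sum Ra_i=R$. As $x$ is singular, $v\in L_0'$. So $x$ lies in $M_s$ and is primitive, which gives (M2).

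Let $\overline L_0$ be the image of $L_0'$ in $\overline{M_s}$. Since $\sum Ra_i=R$, we have $\overline xK_R\cap\overline L_0=0$. The reduction is surjective, so $\overline L_0$ contains no point of $\Pi_{M_s}$. Now $\overline{M_s}$ is the orthogonal sum of $\overline L_0$ and a hyperbolic module of length $2dl$. Hence the rank is $dl$.
\end{proof}

\begin{lemma}\label{lemma:3}
If $(R,sR^*,M)$ is admissible and $\Pi_M$ has rank $dl$, then {\rm(C3)} holds and an isometry of $X$ maps $M$ to $M_s$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemma:split} $l$ times. By Witt's theorem we may then assume that $M=M_0\oplus(R\oplus sR)^l$ with $M_0\subset L_0$. Condition (M1) gives $M_0\subset L_0'$. As the rank is $dl$, the image $\overline M_0$ has no non-zero singular element.

Let $(w,st)\in T$ with $t\in R$. The vector $x=(w\,\vert\,1,-st,0,\dots,0)$ is singular, so some multiple $xc$ is primitive. Then $c\in R$ and $wc\in M_0$. If $c$ is not a unit, choose $r\in R\setminus m$ with $cr\in m$. The class of $xcr$ is singular and lies in $\overline M_0$, and it is non-zero by \eqref{eq:prim}. This is impossible, so $w\in M_0$. Hence $M_0=L_0'$. If moreover $t\in m$, then $\overline w$ is singular and therefore zero. This says that $f_0(L_0',w)\subset sm$, which is (C3).
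\end{proof}

The three lemmas show that (C2) and (C3) are equivalent. Lemma~\ref{lemma:2} and Theorem~\ref{thm:suf} give the converse part of Main Result~\ref{main2}. Finally, let $\phi$ be as in its statement. By Lemma~\ref{lemma:dim}, $\Pi'$ has rank $dl$ and $\phi$ is an epimorphism of degree $d$. By Theorem~\ref{thm:nec} and Lemma~\ref{lemma:3} it equals $\rho_{M_s}$, up to an automorphism of $\Pi$ and an isomorphism of the image, for a pair $(R,sR^*)$ satisfying (C1)--(C3). This proves Main Result~\ref{main2}.

\section{Examples}\label{section:ex}

In the first three examples $\eps=-1$, $K_0=\mathbb Q$ and $s=1$.

\begin{ex}[Degree two]
Let $K$ be the rational Hamilton quaternions with the standard involution, and let $L_0=0$. For an odd prime $p$, the maximal order $R=\mathbb Z_{(p)}[i,j]$ is a Dubrovin valuation ring with $K_R\cong M_2(\mathbb F_p)$. Conditions (C1) and (C2) hold, so we get an epimorphism of degree two onto a polar space of rank $2l$ over $\mathbb F_p$. No total subring of $K$ has residue characteristic $p$: it would contain $R$, and $M_2(\mathbb F_p)$ would embed in a skew field. So the odd primes give no epimorphisms in the sense of~\cite{SS}.
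\end{ex}

\begin{ex}[Growing rank]
Let $K=\mathbb Q(i)$ with complex conjugation, $L_0=K^n$ and $q_0(w)=i\sum w_j^\sigma w_j$. For a prime $p\equiv3\pmod4$ take $R=\mathbb Z_{(p)}[i]$ and $M=R^{n+2l}$. The triple is admissible. Its reduction has degree one, and maps a polar space of rank $l$ onto a hermitian polar space of rank $l+\lfloor n/2\rfloor$ over $\mathbb F_{p^2}$.
\end{ex}

\begin{ex}[The hypothesis on lines]
Let $\Pi$ be the symplectic polar space of rank $l$ over $\mathbb Q$, and let $\rho$ be its reduction modulo $p$, with values in $V=\mathbb F_p^{2l}$. Let $\Pi'$ be the symplectic space of rank $l+1$ on $V\perp H$, where $H$ is a hyperbolic plane. List the points of $\Pi'$ outside $V$ as $P_1,\dots,P_N$. No fibre of $\rho$ lies in a finite union of hyperplanes. So there are distinct, pairwise non-collinear points $p_i$ of $\Pi$ with $P_i\subset\rho(p_i)+H$. Put $\phi(p_i)=P_i$, and $\phi=\rho$ elsewhere. Then $\phi$ is surjective and sends collinear points to orthogonal points. However, the image of a line through $p_1$ spans a $3$-space. So for $d=1$ the bound $dl$ in Main Result~\ref{main2} cannot be raised, and the hypothesis on lines cannot be dropped from Main Result~\ref{main1}.
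\end{ex}

\begin{ex}[The excluded images]
A hyperbolic polar space of rank two is a grid. Arbitrary surjections on the two families of lines map the classical grid over $\mathbb Q$ onto the $3\times4$ grid. This is an epimorphism of degree one whose image is not classical, so it is not a reduction.
\end{ex}

\begin{thebibliography}{99}
\bibitem{And} J. Andr\'e, \"Uber Homomorphismen projektiver Ebenen, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{34} (1969).
\bibitem{CJP} H. Cuypers, P. Johnson and A. Pasini, On the embeddability of polar spaces, \emph{Geom. Dedicata} \textbf{44} (1992).
\bibitem{Dub} N. I. Dubrovin, Noncommutative valuation rings, \emph{Trans. Moscow Math. Soc.} \textbf{45} (1984), 273--287.
\bibitem{FF} J. R. Faulkner and J. C. Ferrar, Homomorphisms of Moufang planes and alternative places, \emph{Geom. Dedicata} \textbf{14} (1983).
\bibitem{Fau} C.-A. Faure, Partial lineations between Arguesian projective spaces, \emph{Arch. Math.} \textbf{79} (2002).
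\bibitem{GVM} R. Gramlich and H. Van Maldeghem, Epimorphisms of generalized polygons, Part 1: geometrical characterizations, \emph{Des. Codes Cryptogr.} \textbf{21} (2000), 99--111.
\bibitem{Her} I. N. Herstein, \emph{Topics in Ring Theory}, University of Chicago Press, 1969.
\bibitem{Joh} P. Johnson, Polar spaces of arbitrary rank, \emph{Geom. Dedicata} \textbf{35} (1990).
\bibitem{Knus} M.-A. Knus, \emph{Quadratic and Hermitian Forms over Rings}, Springer, 1991.
\bibitem{MMU} H. Marubayashi, H. Miyamoto and A. Ueda, \emph{Non-commutative Valuation Rings and Semi-hereditary Orders}, Kluwer, 1997.
\bibitem{Pas} A. Pasini, Embedded polar spaces revisited, \emph{Innov. Incidence Geom.} \textbf{15} (2017), 31--72.
\bibitem{SS} P. Schwer and K. Struyve, Epimorphisms of pseudo-quadratic polar spaces, arXiv:1210.8356.
\bibitem{Sko} L. A. Skornjakov, Homomorphisms of projective planes and T-homomorphisms of ternary rings, \emph{Mat. Sb.} \textbf{43} (1957).
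\bibitem{Str} K. Struyve, On epimorphisms of spherical Moufang buildings, arXiv:1107.4266.
\bibitem{TT} J. A. Thas and K. Thas, Epimorphisms of generalized polygons A: The planes, quadrangles and hexagons, arXiv:2201.03901.
\bibitem{Tits} J. Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Math. 386, Springer, 1974.
\end{thebibliography}

\end{document}
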